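\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Bihol}{Bihol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

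\begin{document}

\title[Topological Rigidity of Calabi-Yau 3-folds]{Topological Rigidity of Calabi-Yau 3-folds of Type $\mathrm{III}_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{2020 Mathematics Subject Classification.} Primary: 14J32, 32Q55, Secondary: 14J30, 14L30, 32J27.\\
\textit{Keywords}: Calabi-Yau threefolds, torus quotients, cubic forms, topological rigidity}

\begin{abstract}
We prove that a compact K\"ahler manifold which is homeomorphic to a Calabi-Yau threefold of type $\mathrm{III}_0$ is biholomorphic to it. This is a Calabi-Yau analogue of the theorem of Hirzebruch, Kodaira and Yau on projective space. For seven of the eight threefolds, the homotopy type suffices, and the crepant resolution of $E^3/\ZZ_3$ is determined by its integral cohomology ring. The proof recovers the exceptional divisors from a splitting of the cubic form and uses the arithmetic of this form to show that the canonical class vanishes.
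\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, a \textit{Calabi-Yau threefold} is a smooth complex projective threefold $X$ with $K_X\simeq\sO_X$ and $h^1(\sO_X)=0$. It is of \textit{type $\mathrm{III}_0$} if it carries a nef and big, but not ample, divisor $H$ with $c_2(X)\cdot H=0$. Shepherd-Barron and Wilson \cite{SW94} showed that such a divisor contracts $X$ onto a quotient $A/G$ of an abelian threefold with isolated singularities. The simply connected quotients were classified in \cite{RY87,Ogu96}, and the remaining groups $G$ were found by Oguiso and Sakurai \cite{OS01}. Glei\ss ner and Kotonski \cite{GK22} completed the list: there are eight quotients $Z_1,\ldots,Z_8$, and no two of them are homeomorphic. The threefolds of type $\mathrm{III}_0$ are their unique crepant resolutions $X_1,\ldots,X_8$:
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|}\hline
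$i$ & $1$ & $2$ & $3,4,5,6$ & $7,8$\\ \hline\hline
$G$ & $\ZZ_7$ & $\ZZ_3$ & $\ZZ_3^2$ & $\mathrm{He}(3)$\\ \hline
$\pi_1(X_i)$ & $\{1\}$ & $\{1\}$ & $\ZZ_3$ & $\ZZ_3^2$\\ \hline
$b_2(X_i)$ & $24$ & $36$ & $12$ & $4$\\ \hline
\end{tabular}
\end{center}
Here, $Z_1$ is a quotient of the Jacobian of Klein's quartic and $Z_2=E^3/\langle\zeta_3\rangle$, where $E=\CC/\ZZ[\zeta_3]$. The threefold $X_2$ is the universal cover of $X_3,\ldots,X_8$.

The topology of a singular quotient $Z_i$ controls its geometry, because the fundamental group of its smooth locus is crystallographic and Bieberbach's theorems apply (see \cite{GK22}, and \cite{GKP23} for klt varieties homeomorphic to torus quotients). This group is lost on the resolution. We ask whether the topology of the smooth threefold $X_i$ nevertheless determines its complex structure.

The classical results of this kind concern projective spaces \cite{HK57,Yau77} and odd-dimensional quadrics \cite{Bri64}, where $b_2=1$, and locally symmetric spaces \cite{Siu80}, where one uses the fundamental group. For K3 surfaces, the homeomorphism type does not even determine the Kodaira dimension, as Kodaira's homotopy K3 surfaces show \cite{Kod70}. For Calabi-Yau threefolds, the known general results are finiteness statements. Wilson asked whether a smooth six-manifold carries only finitely many families of Calabi-Yau structures and proved this for $b_2=2$ \cite{Wil21}. The case $b_2\geq 3$ is treated in recent preprints of Li \cite{Li26}. Our main result gives uniqueness, and it makes no assumption on the canonical class of the second complex structure.

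\begin{theo}\label{theo:Main}
Let $X$ be a Calabi-Yau threefold of type $\mathrm{III}_0$ and $Y$ a compact K\"ahler manifold.
\begin{enumerate}
\item If $Y$ is homeomorphic to $X$, then $Y$ is biholomorphic to $X$.
\item If $X$ is one of $X_2,\ldots,X_8$, it suffices that $Y$ is homotopy equivalent to $X$. Moreover, every homotopy equivalence $Y\to X$ induces, up to sign, the same map on $H^2(X,\QQ)$ as a biholomorphic or antibiholomorphic map.
\item If $X=X_2$, it suffices that the graded rings $H^*(Y,\ZZ)$ and $H^*(X,\ZZ)$ are isomorphic.
\end{enumerate}
The threefolds $X_1,\ldots,X_8$ have pairwise distinct homotopy types.
\end{theo}

To our knowledge, $X_1$ and $X_2$ are the first simply connected manifolds with trivial canonical bundle that are shown to be determined by their topology among K\"ahler manifolds. Item (3) is false with rational coefficients (Remark~\ref{rem:rational}), just like the analogous statement for complex tori \cite{DJL17}. We do not know whether the homotopy type suffices for $X_1$. We do prove that every K\"ahler manifold of this homotopy type is Calabi-Yau.

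Section~\ref{sec:prelim} describes the cubic forms of $X_1$ and $X_2$ and lists the results that we quote. Both forms are direct sums. In Section~\ref{sec:split}, we show that on any smooth projective threefold, such a splitting comes from exceptional divisors. For Calabi-Yau threefolds, related statements on big classes and on prime divisors orthogonal to a given class are obtained in \cite{Li26} by means of flops. We use Bogomolov's inequality instead, which needs no information on the canonical class. In Section~\ref{sec:canonical}, we prove that the canonical class of $Y$ vanishes. The difficulty is to exclude fibrations with multiple fibres, which rational cohomology does not detect. Section~\ref{sec:proof} contains a Torelli theorem for $X_2$ and the proof of Theorem~\ref{theo:Main}.

\bigskip
\textbf{Notation.} We put $\zeta:=\zeta_3$, $\oo:=\ZZ[\zeta]$ and $t:=(1+2\zeta)/3$. For a class $x$ of degree two on a threefold, $q_x$ is the quadratic form $u\mapsto x\cdot u^2$. The topological Euler number is denoted by $e$. A Hermitian form is called \textit{semipositive} if it is positive semidefinite.

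\section{Preliminaries and Background}\label{sec:prelim}

Let $X$ be $X_1$ or $X_2$, with its contraction $X\to A/G$. We have $b_3(X)=2$ and
\[
H^2(X,\RR)=V\oplus W,\qquad V\cdot W=0,
\]
where $V=H^2(A,\RR)^G$ and $W$ is spanned by the exceptional divisors (cf.~\cite{RY87}). Both summands are defined over $\QQ$, and $c_2(X)\cdot V=0$. We view $V$ as the space of $G$-invariant Hermitian forms on $\CC^3$ and put $e_i:=|z_i|^2$.

For $X_1$, the group is generated by $\diag(\zeta_7,\zeta_7^2,\zeta_7^4)$. The classes $e_1,e_2,e_3$ are a basis of $V$, in which the cubic form is a positive multiple of $x_1x_2x_3$. Over each of the seven singular points, there are three exceptional divisors $P_1,P_2,P_3$. The divisors of the local functions $z_j^7$ on the toric resolution give the relations
\begin{equation}\label{eq:toric}
P_i\cdot(P_i+2P_{i+1}+4P_{i+2})=0,\qquad i\in\ZZ_3.
\end{equation}

For $X_2$, the space $V$ consists of all Hermitian forms. Let $\Xi=t\oo^3/\oo^3\simeq\FF_3^3$ be the fixed locus and $P_\xi\simeq\PP^2$ the exceptional divisor over $\xi\in\Xi$. Then
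\begin{equation}\label{eq:cubic}
\Big(h+\sum a_\xi P_\xi\Big)^3=2\det h+9\sum a_\xi^3 .
\end{equation}
In particular, $h^2=0$ if and only if $h$ has rank at most one. The product of three semipositive forms is non-negative.

\begin{lemma}\label{le:forms}\
\begin{enumerate}
\item For every non-zero $v\in V$, the form $q_v$ is indefinite on $V$.
\item For $X_2$: if $v\in V$ and $q_v$ has at most one positive eigenvalue, then $v$ is semipositive. The form $q_{e_3}$ has rank four and signature $(1,3)$.
\item For $X_1$, no form $q_x$ has rank one. For $X_2$, the form $q_x$ has rank one exactly if $x$ is a non-zero multiple of some $P_\xi$.
\item For $X_1$, every non-zero rational class $v\in V$ satisfies $v^3\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), we may assume that $v=\diag(v_1,v_2,v_3)$. Then $q_v(u)$ is a positive multiple of
\[
v_1(u_{22}u_{33}-|u_{23}|^2)+v_2(u_{11}u_{33}-|u_{13}|^2)+v_3(u_{11}u_{22}-|u_{12}|^2).
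\]
On diagonal matrices, this form is non-zero with trace zero, hence indefinite. For $X_2$, each negative $v_i$ contributes two further positive eigenvalues.

(3) By (1), such a class $x$ lies in $W$. This settles the case of $X_2$. For $X_1$, suppose $q_x=\pm\ell^2$. By \eqref{eq:toric}, we have $\ell(P_i)\,\ell(P_i+2P_{i+1}+4P_{i+2})=0$ for all $i$. The principal minors of the circulant matrix with first row $(1,2,4)$ are $1$, $-7$ and $49$. As none of them vanishes, $\ell(P_i)=0$ for all $i$, and so $q_x=0$.

(4) The radical of $v$, viewed as an alternating form, is a subrepresentation of the irreducible rational representation $H_1(A,\QQ)\simeq\QQ(\zeta_7)$.
\end{proof}

For $X_2$, we also need the integral lattice (compare \cite{FG11}). Let $\sH=\NS(E^3)$ be the lattice of Hermitian matrices with entries in $\oo$. It is generated by the forms $|\lambda|^2$, where $\lambda\colon\oo^3\to\oo$ is a primitive linear form. Each $h\in\sH$ defines a quadratic form $\bar h\colon\Xi\to\FF_3$ by $\bar h(tz):=h(z)\bmod 3$.

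\begin{lemma}\label{le:lattice}
The lattice $H^2(X_2,\ZZ)$ consists of the classes $h+\frac13\sum k(\xi)P_\xi$, where $h\in\sH$ and $k\colon\Xi\to\ZZ$ are such that $k-\bar h$ is an affine function $\Xi\to\FF_3$.
\end{lemma}

\begin{proof}
The quotient of $H^2(X_2,\ZZ)=\Pic(X_2)$ by the span of the $P_\xi$ is the group of $G$-linearized line bundles on $E^3$. The invariant divisors $\{\lambda=ct\}$, with $\lambda$ primitive and $c\in\FF_3$, generate $\NS(E^3)$, and their differences generate $\Pic^0(E^3)^G$. So the linearized line bundles are generated by these divisors and a character of $G$.

The strict transform of $\{\lambda=ct\}/G$ has class $|\lambda|^2-\frac13\sum_{\lambda(\xi)=ct}P_\xi$. For this class, $k\equiv(\bar\lambda-c)^2-1$ and $\bar h=\bar\lambda^2$, where $\bar\lambda$ is the linear form on $\Xi$ induced by $\lambda$. A non-trivial character corresponds to the class $\frac13\sum P_\xi$ defining the triple cover branched along $\sum P_\xi$. Together with the $P_\xi$, these classes generate the stated lattice.
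\end{proof}

We will often write a Hermitian matrix in block form $\left(\begin{smallmatrix}x&y\\y^*&a\end{smallmatrix}\right)$ with $y\in\CC^2$. This gives a decomposition $V=V_0\oplus V_1\oplus\RR e_3$, with lattices $\sH_0:=\sH\cap V_0$ and $\oo^2=\sH\cap V_1$. For $x,x'\in V_0$ and $y\in V_1$, we put
\[
(x,x'):=\tr(\adj(x)x'),\qquad Q_x(y):=y^*\adj(x)y=(x,yy^*).
\]
Then $(x,x)=2\det x$. The lattice $\sH_0$ has rank four and discriminant $-3$, and it is generated by the matrices $yy^*$ with $y\in\oo^2$. Formula \eqref{eq:cubic} gives
\begin{equation}\label{eq:blocks}
x\cdot x'\cdot e_3=\tfrac13(x,x'),\qquad x\cdot y^2=-\tfrac23Q_x(y).
\end{equation}

Besides standard results from \cite{KM98} and the classification recalled in the introduction, we use the following facts.

\begin{theo}\label{theo:quoted}
Let $Y$ be a smooth compact K\"ahler threefold.
\begin{enumerate}
\item \textup{(H\"oring-Peternell, Mori; see \cite[Section~3]{ST19})} If $Y$ is spin and $K_Y$ is not nef, then $Y$ is the blow-up of a smooth threefold at a point, a Fano threefold, a Mori fibre space over a curve, or a smooth conic bundle over a smooth K\"ahler surface.
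\item \textup{(\cite{Liu20})} If $K_Y$ is nef, then $8K_Y\cdot c_2(Y)\geq3K_Y^3$.
\item \textup{(\cite{Kaw92,Miy87})} If $Y$ is projective and $K_Y$ is nef, then $K_Y$ is semiample and $c_2(Y)$ is non-negative on nef classes.
\item \textup{(\cite{Fuj89})} A nef and big line bundle $H$ on a projective $Y$ satisfies $h^0(H)\leq H^3+3$.
\end{enumerate}
\end{theo}

\begin{rem}\label{rem:surfaces}
If a relatively minimal projective elliptic surface has $e=0$, then all its fibres are multiples of smooth curves, and it is an \'etale quotient of a product $E'\times C$ with $E'$ elliptic (cf.~\cite{Ser96}). Translation by $E'$ shows that every effective divisor on it is nef. By the classification of surfaces, a minimal projective surface with $\kappa\geq0$ and $\chi(\sO)\leq0$ has $\chi(\sO)=K^2=e=0$, and it is an \'etale quotient of an abelian surface or of $E'\times C$ with $g(C)\geq2$. In particular, it contains no rational curves.
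\end{rem}

\section{Split Cubic Forms and Exceptional Divisors}\label{sec:split}

In this section, $Y$ is an arbitrary smooth projective threefold and $N^1$ is its real N\'eron-Severi space. By the Hodge index theorem, $q_\omega$ has signature $(1,\dim N^1-1)$ for every ample class $\omega$. For a prime divisor $S$, the Hodge index theorem on a resolution of $S$ shows that $q_S$ has exactly one positive eigenvalue.

The first lemma adapts Mumford's proof of Ramanujam's vanishing theorem on surfaces (see \cite{Rei78}). It involves no condition on curves.

\begin{lemma}\label{le:big}
Let $\omega$ be a rational ample class and $L$ a line bundle such that $\omega\cdot L^2>0$, $\omega^2\cdot L>0$ and $\omega\cdot L\cdot S\geq0$ for all prime divisors $S$. Then $H^1(Y,L^{-1})=0$. If moreover $L^3>0$, then $L$ is big.
\end{lemma}

\begin{proof}
Write $\langle a,b\rangle:=\omega\cdot a\cdot b$. Suppose that $0\to\sO_Y\to\mathcal E\to L\to0$ is a non-split extension. Since $\omega\cdot(c_1^2-4c_2)(\mathcal E)=\langle L,L\rangle>0$, Bogomolov's inequality \cite[Theorem~7.3.1]{HL10} gives a saturated invertible subsheaf $M\subset\mathcal E$ with $\omega^2\cdot(2M-L)>0$. As $\omega^2\cdot M>0$, the sheaf $M$ does not map into $\sO_Y$. Hence $M=L-D$ for an effective divisor $D$, and $D\neq0$ because the extension does not split.

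The section of $\mathcal E\otimes M^{-1}$ has no zeros in codimension one, so
\[
0\leq\omega\cdot c_2(\mathcal E\otimes M^{-1})=-\langle M,D\rangle .
\]
Thus $B:=2M-L=L-2D$ satisfies $\langle B,B\rangle=\langle L,L\rangle-4\langle M,D\rangle\geq\langle L,L\rangle$. Both $B$ and $L$ lie in the component of the positive cone of $q_\omega$ that contains $\omega$. The reverse Cauchy-Schwarz inequality yields
\[
\langle L,L\rangle\leq\sqrt{\langle B,B\rangle\langle L,L\rangle}\leq\langle B,L\rangle=\langle L,L\rangle-2\langle L,D\rangle\leq\langle L,L\rangle .
\]
Equality forces $B\equiv L$, that is, $D\equiv0$. This is a contradiction.

The vanishing applies to all positive multiples of $L$. By Serre duality, $h^2(K_Y+mL)=0$, so $h^0(K_Y+mL)\geq\chi(K_Y+mL)=m^3L^3/6+O(m^2)$. This proves the second claim.
\end{proof}

\begin{defin}
A \textit{splitting} of $Y$ is a decomposition $N^1=V\oplus W$, defined over $\QQ$, such that $V\neq 0$, $V\cdot W\cdot N^1=0$, and $q_v$ is indefinite on $V$ for all non-zero $v\in V$. We write $x=x_V+x_W$. A prime divisor is \textit{vertical} if its class lies in $W$, and \textit{horizontal} otherwise.
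\end{defin}

\begin{theo}\label{theo:split}
Let $N^1=V\oplus W$ be a splitting of a smooth projective threefold $Y$.
\begin{enumerate}
\item The vertical prime divisors form a basis of $W$, and $V$ is numerically trivial on each of them.
\item If $x$ is nef or the class of a horizontal prime divisor, then $-x_W$ is a non-negative combination of vertical prime divisors.
\item If $\omega$ is ample, then $\omega_V$ is nef and big. It vanishes exactly on the curves contained in vertical divisors.
\end{enumerate}
\end{theo}

\begin{proof}
Every form $q_x$ is the orthogonal sum of $q_{x_V}|_V$ and $q_{x_W}|_W$. If $x_V\neq0$, the first summand has a positive eigenvalue. Therefore $q_\omega$ is negative definite on $W$ for ample $\omega$, and $q_S$ is negative semidefinite on $W$ for horizontal $S$.

Fix a rational ample class $\omega=H+w$ with $H\in V$ and $w\in W$. Then $w^3=q_\omega(w)\leq0$, so
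\[
\omega\cdot H^2=\omega^2\cdot H=H^3\geq\omega^3>0 .
\]
For vertical $S$, we have $\omega\cdot H\cdot S=0$. For horizontal $S$, we have $\omega\cdot H\cdot S=\omega^2\cdot S-q_S(w)>0$. By Lemma~\ref{le:big}, the class $H$ is big.

Consequently, $H-\varepsilon w\equiv\sum a_jS_j$ for some small rational $\varepsilon>0$, with distinct prime divisors $S_j$ and $a_j>0$. On $W$, the form $\sum a_jq_{S_j}=-\varepsilon q_w$ is positive definite. The horizontal terms are negative semidefinite on $W$, and each vertical term is negative semidefinite on a hyperplane of $W$. Hence there are at least $\dim W$ vertical prime divisors.

Let $u$ be a real combination of vertical prime divisors such that $\omega\cdot u\cdot S\leq0$ for all vertical $S$. We claim that $u$ is effective. Write $u=u_+-u_-$ with effective divisors without common components. Then
\[
0\geq\omega\cdot u\cdot u_-=\omega\cdot u_+\cdot u_--q_\omega(u_-)\geq-q_\omega(u_-).
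\]
Since $q_\omega$ is negative definite on $W$, the effective divisor $u_-$ is numerically trivial, hence zero. If $u\equiv0$, the claim applies to both $u$ and $-u$. So the vertical prime divisors are linearly independent and form a basis of $W$.

For $v\in V$ and vertical $S$, we have $v^2\cdot S=v\cdot\omega\cdot S=0$. The Hodge index theorem on a resolution of $S$ gives $v|_S\equiv0$. This proves (1). For $x$ as in (2) and vertical $S$, we have $\omega\cdot x_W\cdot S=\omega\cdot x\cdot S\geq0$, so the claim applies to $u=-x_W$. Finally, (3) follows from (1) and (2), because $\omega_V=\omega-\omega_W$ is the sum of an ample class and an effective vertical divisor.
\end{proof}

\section{Triviality of the Canonical Class}\label{sec:canonical}

\begin{defin}
Let $X$ be $X_1$ or $X_2$. A \textit{model} of $X$ is a compact K\"ahler spin threefold $Y$ with $b_1(Y)=0$ and $b_3(Y)=2$, together with an identification $H^2(Y,\ZZ)=H^2(X,\ZZ)$ preserving the cubic form.
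\end{defin}

The aim of this section is the following result.

\begin{theo}\label{theo:CY}
Every model of $X_1$ or $X_2$ is a Calabi-Yau threefold.
\end{theo}

Let $Y$ be a model and $K:=K_Y$. Since $H^2(Y,\ZZ)$ is torsion-free and $b_1(Y)=0$, we have $H_1(Y,\ZZ)=0$, and $\Pic(Y)$ embeds into $H^2(Y,\RR)$. It is therefore enough to show that $Y$ is projective and that the class of $K$ is zero.

\medskip\noindent
{\bf Scheme for the Proof}
\begin{enumerate}
\item Show that $Y$ is projective and minimal, and that $K\in V$ and $K^3=0$. This settles the case of $X_1$.
\item For $X_2$, show that all semipositive forms are nef.
\item Exclude Kodaira dimension one and two, using the lattice $\sH$.
\end{enumerate}

\begin{prop}\label{prop:minimal}
The threefold $Y$ is projective, $h^{2,0}(Y)=0$ and $h^{3,0}(Y)=1$. The class $K$ is semiample, lies in $V$ and satisfies $K^3=K\cdot c_2(Y)=0$. If $Y$ is a model of $X_1$, then $K=0$.
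\end{prop}

\begin{proof}
We first exclude the cases of Theorem~\ref{theo:quoted}(1). The exceptional class $x$ of the blow-up of a point has $x^3=1$, and $q_x$ has rank one. By Lemma~\ref{le:forms}(3), there is no such class, as $9$ is not a rational cube. Fano threefolds have $b_2\leq10$, and Mori fibre spaces over curves have $b_2=2$. A smooth conic bundle with $b_1=0$ has $b_3=0$. So $K$ is nef. By Theorem~\ref{theo:quoted}(2),
\[
1+h^{2,0}-h^{3,0}=\chi(\sO_Y)=-\tfrac1{24}K\cdot c_2(Y)\leq-\tfrac1{64}K^3\leq0 .
\]
Since $h^{3,0}\leq1$, we get $h^{2,0}=0$, $h^{3,0}=1$ and $K^3=K\cdot c_2(Y)=0$. Hence $Y$ is projective, $\Pic(Y)=H^2(Y,\ZZ)$, and $K$ is semiample with $\kappa(Y)\leq2$.

By Lemma~\ref{le:forms}(1), the decomposition $V\oplus W$ is a splitting of $Y$. Theorem~\ref{theo:split} shows that $K_V$ is nef and $-K_W$ is effective. In particular, $K_W^3=-K_V^3\leq0$. We claim that equality holds. If $\kappa(Y)\leq1$, then $K^2=0$ and $K_W^3=K^2\cdot K_W=0$. If $\kappa(Y)=2$, let $D$ be a general member of $|rK|$ with $r$ large and divisible. It is a relatively minimal elliptic surface, and adjunction gives
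\begin{equation}\label{eq:euler}
e(D)=c_2(Y)\cdot D+(K+D)\cdot D^2=0 .
\end{equation}
By Remark~\ref{rem:surfaces}, the effective divisor $-K_W|_D$ is nef. Thus $rK_W^3=D\cdot K_W^2\geq0$, and the claim follows.

For $X_1$, Lemma~\ref{le:forms}(4) now gives $K_V=0$. Then $K$ is nef and $-K$ is effective, so $K=0$. For $X_2$, the form $q_K$ is negative semidefinite on $W$, since $K$ is a limit of ample classes. This means that $K_W=\sum a_\xi P_\xi$ with all $a_\xi\leq0$, and $K_W^3=0$ forces $K_W=0$.
\end{proof}

For the rest of the section, $Y$ is a model of $X_2$. By Lemma~\ref{le:forms}(2), the form $x_V$ is semipositive whenever $x$ is nef or effective.

\begin{prop}\label{prop:nef}
Every semipositive form in $V$ is nef on $Y$.
\end{prop}

\begin{proof}
Fix a rational ample class $\omega$. Then $H:=\omega_V$ is nef and positive definite. Lemma~\ref{le:big} applies to a multiple of any rational positive definite form, so all these forms are big. It follows that the classes $S_V$ of the horizontal prime divisors $S$ generate a dense subcone of the semipositive cone.

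Let $h$ be semipositive of rank one, and assume that its ray is not rational. This ray is extremal. So there are pairwise distinct horizontal prime divisors $S_n$ and numbers $a_n>0$ such that $h_n:=a_n(S_n)_V$ converges to $h$. Suppose that $h\cdot C<0$ for some irreducible curve $C$. By Theorem~\ref{theo:split}, the curve $C$ lies in no vertical divisor, $H\cdot C>0$, and $a_nS_n\cdot C\leq h_n\cdot C$.

Choose an ample line bundle $L$ such that $T_Y\otimes L$ is globally generated. If a divisor $S$ has multiplicity $m$ along $C$, the leading term of its equation is a non-zero section of $\mathrm{Sym}^m\Omega_Y\otimes\sO_Y(S)$ on $C$. Hence $(S+mL)\cdot C\geq0$. It follows that $a_n\mult_CS_n\geq b$ for some $b>0$ and all large $n$. As $H$ is nef and $H\cdot W=0$, we obtain
\[
H\cdot h_n\cdot h_{n+1}=a_na_{n+1}\,H\cdot S_n\cdot S_{n+1}\geq b^2\,H\cdot C>0 .
\]
But the left-hand side converges to $H\cdot h^2=0$. So $h$ is nef. Such forms $h$ generate a dense subcone of the semipositive cone.
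\end{proof}

The class $K$ is a rational semipositive form of rank $\kappa(Y)$. The group $\GL(3,\oo)$ acts on $X_2$, and we use it to change the identification of the lattices. We may thus assume that $K\in\RR e_3$ if $\kappa(Y)=1$, and that $K$ is a positive definite element of $V_0$ if $\kappa(Y)=2$. Let $f\colon Y\to B$ be the Iitaka fibration.

\begin{rem}\label{rem:isotrivial}
Suppose that the general fibres of $f$, polarized by an ample line bundle on $Y$, are isomorphic to a fixed polarized abelian variety $F$. The group of biholomorphisms of $F$ preserving an ample line bundle is finite, so the isomorphisms between the fibres and $F$ form a finite torsor over an open subset of $B$. We obtain a finite subgroup $\Gamma\subset\Bihol(F)$ and a normal Galois cover $B'\to B$ with group $\Gamma$ such that $Y$ is isomorphic to $(F\times B')/\Gamma$ over an open subset of $B$. We denote by $\Gamma_0\subset\Gamma$ the subgroup of translations and put $\mu:=\Gamma/\Gamma_0$ and $k:=|\mu|$.
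\end{rem}

\subsection{The Case $\kappa(Y)=1$}
The classes in $\oo^2\subset V_1$ give sections of the relative Picard variety of $f$. We show that their heights are too small for $f$ to have a multiple fibre.

\begin{prop}\label{prop:kappa1}
A model of $X_2$ does not have Kodaira dimension one.
\end{prop}

\begin{proof}
Assume the contrary. Then $B=\PP^1$. By Lemma~\ref{le:lattice}, a smooth fibre $F$ has class $3me_3$ for a positive integer $m$, and $3e_3$ is primitive. We have $K_F\equiv0$ and $e(F)=c_2(Y)\cdot F=0$. As $q_F$ has rank four, $F$ has Picard number at least four. So $F$ is an abelian surface of Picard number four, and $V_0$ restricts isomorphically onto $\NS(F)_\RR$. There are only countably many such polarized surfaces, hence Remark~\ref{rem:isotrivial} applies. The group $\mu$ acts trivially on $\NS(F)_\RR$, which is the space of all Hermitian forms on the tangent space of $F$. Thus $\mu$ is a group of scalars and $k\in\{1,2,3,4,6\}$. Put
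\[
C:=B'/\Gamma_0,\qquad N:=\big(H^1(F,\ZZ)\otimes H^1(C,\ZZ)\big)^{\mu}.
\]
All classes in $N$ are of type $(1,1)$, because $h^{2,0}(Y)=0$.

\textit{Step 1: The lattice $\oo^2$ embeds into $N$ with finite index.} Resolve the rational map $F\times B'\dashrightarrow Y$ by morphisms $\alpha\colon\hat Y\to F\times B'$ and $\beta\colon\hat Y\to Y$. A line bundle on $Y$ which is numerically trivial on $F$ defines a morphism $B'\to\Pic^0(F)$. Translations act trivially on $\Pic^0(F)$, so this morphism factors through $C$. It gives a class in $N$, whose pull-back is the mixed K\"unneth component of the image of the line bundle under $\alpha_*\beta^*$. Components of fibres give the class zero.

The classes which are numerically trivial on $F$ form the space $V_1\oplus\RR e_3\oplus W$. By Theorem~\ref{theo:split}(1), the last two summands are spanned by divisors contained in fibres. Every $y\in\oo^2$ is the $V$-component of a line bundle, so we obtain a homomorphism $n\colon\oo^2\to N$. It has finite cokernel: an element of $N$ is a divisor class on $F\times B'$, and applying $\beta_*\alpha^*$ gives a divisor on $Y$ which induces $|\Gamma|$ times this element.

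For $y\in V_1$ and all real $\varepsilon$, the class $e_3+\varepsilon y+\varepsilon^2yy^*$ is semipositive, hence nef. So $y$ vanishes on all curves in the fibres of $f$. The negativity lemma gives $\beta^*y=\alpha^*\alpha_*\beta^*y$. For $x\in V_0$ and $y\in\oo^2$, the projection formula now yields
\begin{equation}\label{eq:height}
k\,(x\cdot y^2)=x|_F\cdot n(y)^2,
\end{equation}
where the right-hand side is computed on $F\times C$. By \eqref{eq:blocks}, the map $n$ is injective. So $N$ has rank four.

\textit{Step 2: We have $k=3$ or $k=6$.} Note that $C/\mu=\PP^1$. If $k=1$, then $N=0$. If $k=2$, then $N$ has rank $8g(C)$. If $k=4$, then $F\simeq(\CC/\ZZ[i])^2$, and $\NS(F)_\QQ$ has discriminant $-1$ modulo squares. But this discriminant is that of $\sH_0$, namely $-3$.

\textit{Step 3: We have $m=1$.} The lattice of $F$ is a free $\oo$-module, so $F\simeq E^2$. Then $N$ is the sum of two copies of $(H^1(E,\ZZ)\otimes H^1(C,\ZZ))^\mu$, which is a free $\oo$-module of rank one. A generator corresponds to a non-constant morphism $C\to E$, say of degree $\delta$. Thus $N$ is the pull-back of the lattice $\oo^2\subset\NS(E^2\times E)$ of off-diagonal forms. We use this to identify $N$ with $\oo^2$.

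Take $x=e_1+e_2$. Since $W$ is trivial on $F$, the class $x_F:=x|_F$ is an integral Hermitian form on $E^2$. From $x_F^2=3m\,(x^2\cdot e_3)=2m$, we get $\det x_F=m$. Intersection numbers on $E^3$ are three times those in \eqref{eq:blocks}. So \eqref{eq:height} becomes
\[
|y|^2=\frac{3\delta}{k}\,Q_{x_F}(n(y))\qquad\text{for all }y\in\oo^2 .
\]
The covolume of $\oo^2$ with respect to a positive definite Hermitian form is proportional to its determinant. Therefore
\[
1=[N:n(\oo^2)]\cdot(3\delta/k)^2\cdot m .
\]
This gives $m=1$, unless $k=6$ and $\delta=1$. In that case, $C$ is an elliptic curve. As $N$ contains a non-zero class of type $(1,1)$, the group $\mu$ acts on $H^{1,0}(F)$ and on $H^{1,0}(C)$ by the same character $\chi$ of order six. Since $\chi^3\neq1$, there is no $\Gamma$-invariant holomorphic three-form on $F\times B'$. This contradicts $h^{3,0}(Y)=1$.

We conclude that the class of $F$ is primitive, so $f$ has no multiple fibres. The effective canonical divisor is a positive multiple of $F$ in cohomology. By Zariski's lemma, it is a non-empty sum of whole fibres. It therefore moves in a pencil, which again contradicts $h^{3,0}(Y)=1$.
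\end{proof}

\subsection{The Case $\kappa(Y)=2$}
In this subsection, we assume that $\kappa(Y)=2$. We first describe the geometry of $Y$ and then derive a contradiction from the lattice $\sH$.

\begin{lemma}\label{le:cover}
The threefold $Y$ is the crepant resolution of a quotient $Z=U/\mu$ with singularities of type $\frac13(1,1,1)$, and $H^2(Z,\RR)=V$. Here, $\mu\simeq\ZZ_3$, and $U=(E\times B')/\Gamma_0$ is smooth.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:nef} and the base point free theorem, all rational positive definite forms are semiample. By Theorem~\ref{theo:split}, they define the same birational morphism $Y\to Z$, which contracts the vertical divisors to points and is an isomorphism elsewhere. It is crepant, and $K_Z$ is Cartier. Since the vertical divisors span $W$, the variety $Z$ is $\QQ$-factorial with N\'eron-Severi space $V$. Its nef cone and its pseudoeffective cone both equal the semipositive cone. So every big divisor on $Z$ is ample.

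The map $f$ factors through $Z$. No divisor of $Z$ is mapped to a point of $B$, because $K\cdot H\cdot M>0$ for $H$ positive definite and $M\neq0$ semipositive. By \eqref{eq:euler} and Remark~\ref{rem:surfaces}, the fibre over a general point of any curve in $B$ is a multiple of a smooth elliptic curve, and the general fibres are isomorphic to a fixed curve $F$. Let $Z':=(F\times B')/\Gamma$ as in Remark~\ref{rem:isotrivial}.

The local monodromy around a multiple of a smooth fibre is trivial. So every element of $\Gamma$ that fixes a curve in $B'$ pointwise is a translation. It follows that $Z$ and $Z'$ are both the minimal regular model of the generic fibre over each point of codimension one of $B$. As neither has a divisor over a closed point, they are isomorphic in codimension one. An ample divisor on $Z'$ corresponds to a big, hence ample, divisor on $Z$. Thus $Z\simeq Z'=U/\mu$, where $U:=(F\times B')/\Gamma_0$.

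Elements of $\Gamma\setminus\Gamma_0$ have only finitely many fixed points on $F\times B'$. So $U\to Z$ is \'etale outside a finite set, and $U$ has isolated singularities. But $F$ acts on $U$ by translations with one-dimensional orbits. Hence $U$ is smooth.

Since $Z$ is Gorenstein, the stabilizer in $\mu$ of a point of $U$ is a subgroup of $\SL(3,\CC)$ acting freely outside the origin. It contains no involution. As $k\in\{1,2,3,4,6\}$, it is trivial or generated by $\zeta\cdot\mathrm{id}$. The variety $Z$ is singular because it has a non-trivial crepant resolution. So $3$ divides $k$ and $F\simeq E$. If $k=6$, then $U/\ZZ_3\to Z$ is an \'etale double cover, which contradicts $H_1(Y,\ZZ)=0$. Finally, $Y\to Z$ is the blow-up of the singular points, and therefore $H^2(Z,\RR)=V$.
\end{proof}

The curve $E$ acts faithfully on $U$ with finite stabilizers. Let $g\colon U\to\Sigma:=B'/\Gamma_0$ be the quotient map. The surface $\Sigma$ has quotient singularities, $K$ is the pull-back of an ample class on $\Sigma$, and $H^*(U,\RR)=H^*(E,\RR)\otimes H^*(\Sigma,\RR)$. In particular,
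\begin{equation}\label{eq:kunneth}
V=H^2(\Sigma)^\mu\oplus\big(H^1(E)\otimes H^1(\Sigma)\big)^\mu\oplus H^2(E).
\end{equation}
The first two summands form the annihilator of $K^2$, which is $V_0\oplus V_1$. By the hard Lefschetz theorem on $\Sigma$, the first summand is $\{x\in V\mid x\cdot K\in\RR K^2\}$, which is $V_0$. So $V_1$ projects isomorphically onto the second summand.

Each element of $\sH$ is the class of a Weil divisor on $Z$, hence of a line bundle on $U$. From now on, we compute intersection numbers on $U$, where \eqref{eq:blocks} reads
\[
x\cdot x'\cdot e_3=(x,x'),\qquad x\cdot y^2=-2Q_x(y).
\]
Let $L$ be a line bundle on $U$ of degree zero on the orbits. Pulling $L$ back along the orbit maps $E\to U$ defines a morphism $\lambda_L\colon\Sigma\to\hat E:=\Pic^0(E)$. Its action on first homology is given by the mixed K\"unneth component of $L$. For $y\in\oo^2$, we choose a line bundle of class $y$ and denote the morphism by $\lambda_y$. The Poincar\'e bundle on $E\times\hat E$ has self-intersection $-2$. Therefore
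\begin{equation}\label{eq:degree}
g^*D\cdot y^2=-2\deg(\lambda_y|_D)\qquad\text{for every curve }D\subset\Sigma .
\end{equation}

\begin{lemma}\label{le:Sigma}
The surface $\Sigma$ is smooth, $K_\Sigma^2=0$ and $g^*\NS(\Sigma)\subset V_0$.
\end{lemma}

\begin{proof}
Since $b_1(Z)=0$, the representation $H^1(\Sigma)$ has no $\mu$-invariants. The second summand of \eqref{eq:kunneth} has dimension four, so $b_1(\Sigma)=4$. Since $b_3(Z)=b_3(Y)=2$, the non-invariant part of $H^2(\Sigma)$ has dimension at most two. The invariant part is of type $(1,1)$. Hence the minimal resolution $\tilde\Sigma$ of $\Sigma$ has $q=2$, $p_g\leq1$ and $\chi(\sO)\leq0$.

No curve $D\subset\Sigma$ is contracted by all $\lambda_y$. Otherwise, by \eqref{eq:degree}, the sum of the $\mu$-translates of $g^*D$ would be a non-zero class $x\in V_0$ with $Q_x=0$. So $\Sigma$ admits a finite morphism to an abelian variety. In particular, it contains no rational curves, and $\kappa(\tilde\Sigma)\geq0$. By Remark~\ref{rem:surfaces}, the minimal model of $\tilde\Sigma$ contains no rational curves either. Both surfaces are thus obtained by contracting exactly the rational curves of $\tilde\Sigma$, and they coincide. We get $K_\Sigma^2=\chi(\sO_\Sigma)=0$ and $p_g=1$. The non-invariant part of $H^2(\Sigma)$ is then $H^{2,0}\oplus H^{0,2}$, which proves the last claim.
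\end{proof}

The $E$-invariant prime divisors of $U$ are the reduced preimages $R$ of the curves $D\subset\Sigma$. Let $I_R\subset E$ be the subgroup fixing $R$ pointwise. It acts faithfully on the normal line at a general point of $R$, so it is cyclic. If $m_R$ is its order, then $g^*D=m_RR$. Let $c>0$ be the degree of $e_3$ on a general orbit. As $\Sigma$ is smooth, we have
\begin{equation}\label{eq:pairing}
(R,R')=\frac{c\,(D\cdot D')}{m_Rm_{R'}},\qquad D\cdot D'\in\ZZ .
\end{equation}

\begin{lemma}\label{le:invariant}\
\begin{enumerate}
\item The classes of the invariant prime divisors generate $\sH_0$.
\item The order of the stabilizer in $E$ of any point of $U$ divides $c$. If the classes of $R$ and $R'$ are not proportional, then $I_R\cap I_{R'}=0$ and $m_Rm_{R'}$ divides $c$.
\item Let $p$ be a prime dividing $m_R$. If the subgroup of order $p$ of $I_R$ is not stable under $\zeta$, then $(R,\sH_0)\subset p\ZZ$.
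\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $L$ is a line bundle with class in $\sH_0$, then $\lambda_L$ is constant. The morphism $U\to E/\Gamma_0$ shows that $\Pic^0(U)\to\hat E$ is surjective. After a twist by $\Pic^0(U)$, the bundle $L$ is therefore trivial on the generic fibre of $g$, so it is given by an invariant divisor. Hence the lattice generated by the invariant divisors contains $\sH_0$. It lies in $V_0$ by Lemma~\ref{le:Sigma}, and the pairing $(x,x')=x\cdot x'\cdot e_3$ is integral on it. As the discriminant of $\sH_0$ is square-free, the two lattices agree.

(2) The degree of $e_3$ on an orbit with stabilizer $I$ is the integer $c/|I|$. The classes of $R$ and $R'$ are semipositive. If they are not proportional, then $(R,R')>0$, so the divisors meet. The fixed locus of a non-trivial automorphism of finite order is smooth, so it cannot contain both of them. Thus $I_R\cap I_{R'}=0$, and the stabilizer of a common point contains $I_R\oplus I_{R'}$.

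(3) Multiplication by $\zeta$ on $\hat E$ acts on the second summand of \eqref{eq:kunneth} through the factor $H^1(E)$. This defines a real linear automorphism $J$ of $V_1=\CC^2$ of order three. It preserves all the forms $Q_x$, because $\zeta$ acts trivially on $H^2(E)$. These are all Hermitian forms on $\CC^2$. So $J$ preserves every complex line, and $J=\zeta^{\pm1}$. In particular, for $y\in\oo^2$, we have $Jy\in\oo^2$, and $\zeta\lambda_y$ and $\lambda_{Jy}$ induce the same map on first homology.

Identify $H_1(\hat E,\ZZ)$ with the group of characters of $E$. Let $D=g(R)$, with normalization $\tilde D$. Over $D$, the orbit maps factor through $E/I_R$. Hence $\lambda_y|_{\tilde D}$ factors through the dual isogeny $\Pic^0(E/I_R)\to\hat E$. This means that the characters in $(\lambda_y)_*H_1(\tilde D,\ZZ)$ vanish on $I_R$. Applying this also to $Jy$, we see that they vanish on the $\oo$-module $\oo I_R$. Consequently, $|\oo I_R|$ divides $\deg(\lambda_y|_D)$.

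By assumption, $\oo I_R$ contains $E[p]$, whereas $I_R$ is cyclic. So $pm_R$ divides $|\oo I_R|$. By \eqref{eq:degree},
\[
(R,yy^*)=Q_R(y)=\deg(\lambda_y|_D)/m_R\in p\ZZ .
\]
The matrices $yy^*$ generate $\sH_0$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:kappa2}
A model of $X_2$ does not have Kodaira dimension two.
\end{prop}

\begin{proof}
Suppose that a prime $p$ divides $c$, and let $v$ be the $p$-adic valuation. Since $\sH_0$ has discriminant $-3$, its pairing has rank at least three modulo $p$. By Lemma~\ref{le:invariant}(1), there are invariant prime divisors $R_1,R_2,R_3$ and $R_1',R_2',R_3'$ such that the determinant of the matrix $((R_i,R_j'))$ is prime to $p$. Both triples are linearly independent. After renumbering, all $(R_i,R_i')$ are prime to $p$. Put $a_i:=v(m_{R_i})$ and $a_i':=v(m_{R_i'})$. Formula \eqref{eq:pairing} and Lemma~\ref{le:invariant}(2) give
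\[
a_i+a_i'\geq v(c),\qquad a_i+a_j\leq v(c),\qquad a_i'+a_j'\leq v(c)\qquad(i\neq j).
\]
If $a_1=0$, then $a_1'\geq v(c)$, so $a_2'=a_3'=0$ and $a_2+a_3\geq2v(c)>v(c)$. This is impossible. By symmetry, all $a_i$ are positive.

The subgroups of order $p$ of $I_{R_1},I_{R_2},I_{R_3}$ are three distinct lines in $E[p]\simeq\oo/p\oo$. As $\zeta$ does not act on $E[p]$ as a scalar, it stabilizes at most two lines. Lemma~\ref{le:invariant}(3) then shows that $p$ divides one of the numbers $(R_i,R_i')$, a contradiction.

Hence $c=1$, and $E$ acts freely on $U$. So $K_U=g^*K_\Sigma$. Lemma~\ref{le:Sigma} gives $K^2=0$, which contradicts $\kappa(Y)=2$.
\end{proof}

Propositions~\ref{prop:minimal}, \ref{prop:kappa1} and \ref{prop:kappa2} together prove Theorem~\ref{theo:CY}.

\begin{rem}\label{rem:rational}
The integral structure is needed. Let $\Gamma=E[2]\rtimes\ZZ_3$ act on $E^2$, with $E[2]$ translating the first factor and a generator $\rho$ of $\ZZ_3$ acting as $\zeta\cdot\mathrm{id}$. Choose $0\neq\tau\in E[2]$, and let $B'\to\PP^1$ be a $\Gamma$-cover with local monodromies $\rho,\rho,\rho\tau,\tau$. Then $B'$ has genus four and $B'/E[2]\simeq E$. The quotient $Z'=(E^2\times B')/\Gamma$ has $27$ singularities of type $\frac13(1,1,1)$, and its crepant resolution $Y'$ has Kodaira dimension one.

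Dividing both factors by $E[2]$ gives a map $Z'\to Z_2$ of degree four, which is an isomorphism on rational cohomology. So $b_1(Y')=0$, $b_3(Y')=2$, and the cubic form of $Y'$ is $8\det h+9\sum a_\xi^3$. The substitution $z_1\mapsto z_1/2$ turns it into \eqref{eq:cubic}. Thus $Y'$ and $X_2$ have isomorphic rational cohomology rings.
\end{rem}

\section{Proof of the Main Theorem}\label{sec:proof}

To pass from $X_2$ to its \'etale quotients, we need a Torelli theorem. It takes the place of Bieberbach's theorem that isomorphisms of crystallographic groups are affine.

\begin{prop}\label{prop:Torelli}
Every automorphism $\varphi$ of $H^2(X_2,\ZZ)$ preserving the cubic form equals $\gamma^*$ for a biholomorphic map $\gamma$, or $-\gamma^*$ for an antibiholomorphic map $\gamma$ of $X_2$. The group $\Bihol(X_2)$ acts faithfully on $H^2(X_2,\ZZ)$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:forms}(3), the map $\varphi$ permutes the classes $P_\xi$. So it preserves $W$, its annihilator $V$, and the projection $\sH$ of the lattice to $V$. It also preserves the set of semipositive forms of rank one, since these are the non-zero $h\in V$ such that $h^2=0$ and $q_h$ has one positive eigenvalue. The primitive elements of $\sH$ in this set are the forms $|\lambda|^2$ with $\lambda$ primitive. Thus $\varphi(e_i)=|\lambda_i|^2$. As $\varphi(e_1+e_2+e_3)$ has determinant one, the $\lambda_i$ form a basis over $\oo$. Composing with an element of $\GL(3,\oo)$, we may assume that $\varphi(e_i)=e_i$.

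The products $h\cdot e_i\cdot e_j$ and $h^2\cdot e_i$ show that $\varphi$ preserves the diagonal entries of $h$ and the absolute values of the other entries. So it acts on each of $h_{12},h_{23},h_{31}$ by an isometry of $\oo$, that is, by $a\mapsto ua$ or $a\mapsto u\bar a$ with a unit $u$. Since it preserves the determinant, it preserves $\mathrm{Re}(h_{12}h_{23}h_{31})$. Hence the three isometries are of the same kind, and the product of the three units is $1$. Complex conjugation on $\CC^3$ induces an antibiholomorphic map $\iota$ of $X_2$, and $-\iota^*$ preserves the cubic form and acts on $V$ by transposition. Using $-\iota^*$ and diagonal matrices, we may therefore assume that $\varphi|_V=\mathrm{id}$.

Now $\varphi$ is given by a permutation $\sigma$ of $\Xi$. By Lemma~\ref{le:lattice} with $h=0$, it preserves the space of affine functions, so $\sigma$ is affine. The same lemma shows that $\bar h\circ\sigma-\bar h$ is affine for all $h\in\sH$. So the linear part of $\sigma$ fixes the square of every linear form, and it equals $\pm\mathrm{id}$. Hence $\varphi$ is induced by a map $z\mapsto\pm z+\xi$ with $\xi\in\Xi$.

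A biholomorphic map acting trivially on $H^2(X_2,\ZZ)$ preserves each divisor $P_\xi$ and descends to $Z_2$. By \cite[Section~3]{GK22}, every biholomorphism of $Z_2$ lifts to an affine map of $E^3$. The lift fixes $\Xi$ pointwise and preserves all Hermitian forms. So it is a scalar that fixes $t$, that is, an element of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
In all cases, $Y$ is a threefold. If an isomorphism of cohomology rings reverses the orientation, we replace it on $H^2$ by its negative. The resulting map preserves the cubic form.

\textit{Proof of (3).} We first show that $Y$ is spin. By Wu's formula,
\[
K_Y\cdot x\cdot x'\equiv x^2\cdot x'+x\cdot x'^2\pmod2
\]
for all integral classes $x,x'$. The right-hand side is even because $X_2$ is spin. Write $K_Y=h+\frac13\sum k(\xi)P_\xi$. Taking $x=x'=P_\xi$ shows that all $k(\xi)$ are even. Taking $x=3e_1$ and $x'=3e_2$ with respect to an arbitrary basis of $\oo^3$ shows that $h$ is even on all primitive vectors. The trace form of $\oo$ has odd discriminant, so $h\in2\sH$. By Lemma~\ref{le:lattice}, the class $K_Y$ is divisible by two.

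Thus $Y$ is a model of $X_2$, and it is Calabi-Yau by Theorem~\ref{theo:CY}. Let $\lambda_1,\lambda_2,\lambda_3$ be any basis of the dual of $\oo^3$. By Lemma~\ref{le:lattice} and Proposition~\ref{prop:nef}, the class $H=3\sum|\lambda_i|^2$ is a nef line bundle, and $H^3=54$. Kawamata-Viehweg vanishing and Theorem~\ref{theo:quoted}(4) give
\[
9+\tfrac1{12}\,c_2(Y)\cdot H=h^0(H)\leq57 .
\]
The Hermitian form $\lambda\mapsto c_2(Y)\cdot|\lambda|^2$ is semipositive by Theorem~\ref{theo:quoted}(3). The inequality shows that it is bounded on primitive vectors, so it is zero. Hence $c_2(Y)\cdot H=0$. The class $H$ is not ample, as it is trivial on the vertical divisors. So $Y$ is of type $\mathrm{III}_0$. Since $b_2(Y)=36$, the classification gives $Y\simeq X_2$.

\textit{Proof of (2).} Let $\psi\colon Y\to X_i$ be a homotopy equivalence with $i\geq2$. By (3), the universal cover of $Y$ is $X_2$. Write $Y=X_2/\Delta'$ and $X_i=X_2/\Delta$. A lift $\tilde\psi\colon X_2\to X_2$ is a homotopy equivalence, and it is equivariant with respect to an isomorphism $\theta\colon\Delta'\to\Delta$. By Proposition~\ref{prop:Torelli}, we have $\tilde\psi^*=\pm\gamma^*$ on $H^2$ for a biholomorphic or antibiholomorphic map $\gamma$. For $d\in\Delta'$, the biholomorphic maps $\gamma d\gamma^{-1}$ and $\theta(d)$ act in the same way on $H^2$, so they are equal. Hence $\gamma$ descends to a map $Y\to X_i$ with the required action on cohomology.

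It follows that $Y$ is biholomorphic to $X_i$ or to its complex conjugate. The conjugate of $Z_i$ is one of the eight quotients and is homeomorphic to $Z_i$. By \cite[Theorem~1.1]{GK22}, it is biholomorphic to $Z_i$. The uniqueness of the crepant resolution gives $Y\simeq X_i$ in both cases.

\textit{Proof of (1).} Only $X=X_1$ remains. Being spin is a homotopy invariant, so every K\"ahler manifold $Y$ that is homotopy equivalent to $X_1$ is a model of $X_1$. It is Calabi-Yau by Theorem~\ref{theo:CY}. Now assume that $Y$ is homeomorphic to $X_1$. By Novikov's theorem on rational Pontryagin classes, the identification of the second cohomology groups preserves the linear form given by $p_1=-2c_2$. Hence $c_2(Y)\cdot V=0$. For a rational ample class $\omega$, Theorem~\ref{theo:split} shows that $\omega_V$ is nef and big, but not ample. So $Y$ is of type $\mathrm{III}_0$, and $b_2(Y)=24$ gives $Y\simeq X_1$.

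Finally, $X_1$ is distinguished from the other threefolds by its second Betti number. If $X_i$ and $X_j$ are homotopy equivalent with $i,j\geq2$, they are biholomorphic by (2). A biholomorphism lifts to $X_2$, where it permutes the divisors $P_\xi$. It therefore induces a biholomorphism $Z_i\simeq Z_j$, and $i=j$.
\end{proof}

\end{document}
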